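\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ES}{\mathscr{S}}
\newcommand{\EN}{\mathscr{N}}
\newcommand{\ET}{\mathscr{T}}
\newcommand{\EP}{\mathscr{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{introth}{Theorem}
\renewcommand{\theintroth}{\Alph{introth}}
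\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Compatibility of parahoric integral models]{Compatibility of parahoric integral models of Shimura varieties: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parahoric integral models of Shimura varieties are known to be functorial and independent of choices, provided that the homomorphisms and lattices involved respect the parahoric group schemes. We determine when this hypothesis can be dropped. Suppose that the reflex field has ramification index less than $p-1$ at the chosen place, or that the proportion of non-compact real factors in each rational factor of the adjoint group exceeds $2/(p-1)$. Then every morphism of Shimura varieties of parahoric level extends to the integral models. In the Hodge type case, every symplectic embedding and every lattice of the right level give the same model. Both bounds are optimal for every $p$. Outside this range we give a necessary and sufficient local criterion for a morphism to extend.
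\end{abstract}

\maketitle

\section{Introduction}

Let $(G,X)$ be a Shimura datum with reflex field $\mathrm{E}$. The Shimura variety $\Sh_K=\Sh_K(G,X)$ is determined by the datum and the level $K\subseteq G(\mathbb{A}_f)$. A morphism $f:(G,X)\to(G',X')$ induces a morphism $\Sh_K\to\Sh_{K'}$ as soon as $f(K)\subseteq K'$. We study how far integral models inherit these two properties.

Throughout, $p$ is a prime, possibly $2$. We denote by $E$ the completion of $\mathrm{E}$ at a place above $p$, and by $e$ the ramification index of $E/\Q_p$. Shimura varieties are viewed over $E$. Levels have the form $K=K_pK^p$ with $K^p$ sufficiently small.

\subsection{} Suppose first that the levels at $p$ are hyperspecial and the data are of abelian type. The models are then smooth and satisfy Milne's extension property; see \cite{Ki}, and \cite{MY} for recent developments. This property characterizes them. It also shows that $f$ extends to the models whenever $f(K)\subseteq K'$.

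\subsection{} Suppose now that $K_p=\G(\Z_p)$ for a parahoric group scheme $\G$. The models are singular in general, and the argument above no longer applies.

\subsubsection{}\label{intro-naive} Let $(G,X)$ be of Hodge type. Choose a symplectic embedding $i:G\to\mathrm{GSp}(V)$ and a $K_p$-stable lattice $\Lambda\subseteq V_{\Q_p}$ on which the form is integral. Then $\Sh_K$ is finite over the generic fiber of a moduli scheme $\mathscr{A}_\Lambda$ of polarized abelian schemes. We write $\ES_K(i,\Lambda)$ for the normalization of $\mathscr{A}_{\Lambda,O_E}$ in $\Sh_K$. This makes sense for any compact open subgroup $K_p$.

\subsubsection{} Kisin and Pappas \cite{KP} used carefully chosen pairs $(i,\Lambda)$ to construct models of abelian type, for $p>2$ and tamely ramified $G$. Zhang \cite{Zh} proved that their models do not depend on the choices, and that certain morphisms extend to them. The Hodge type case of the independence is also due to Pappas \cite{Pa}. Pappas and Rapoport \cite{PR1} then defined \emph{canonical integral models} $\ES_K$ by means of shtukas, and proved that they are unique and functorial in $(G,X,\G)$. These models exist for all data of abelian type and all $p$, by \cite{PR1,DHKZ,DY,MW}, and they include the models of \cite{KP}.

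In all these results the group scheme $\G$ has to be respected. The lattice must be stable under $\G$, and $f$ must extend to a homomorphism $\G\to\G'$. These are conditions on $\G(\Zb)$, and they are stronger than the corresponding conditions on $K_p$.

\subsection{} This leaves two problems. The second one is raised in the introduction of \cite{Zh}.

\subsubsection{}\label{prob-1} Is $\ES_K(i,\Lambda)$ independent of $(i,\Lambda)$, if $\Lambda$ is only required to have the right level?

\subsubsection{}\label{prob-2} When does $\Sh_K\to\Sh_{K'}$ extend to $\ES_K\to\ES_{K'}$, if we only know that $f(K)\subseteq K'$?

\medskip
For a $\Q$-simple factor of $G^\ad$, let $n$ be the number of its simple factors over $\mathbb{R}$, and let $r$ be the number of non-compact ones. Let $m$ be the largest of the ratios $n/r$, with $m=0$ if $G$ is a torus. Our condition is
\begin{equation}\tag{$*$}\label{star}
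\min(e,\,2m)<p-1.
\end{equation}
It holds if $p\geq3$ and $E/\Q_p$ is unramified. It also holds if $p\geq5$ and $G^\ad_{\mathbb{R}}$ has no compact factor. In neither case is there any restriction on the ramification of $G$.

\begin{introth}\label{A}
Let $(G,X)$ be of Hodge type and satisfy \eqref{star}.
\begin{enumerate}
\item If $K_p$ is parahoric, then $\ES_K(i,\Lambda)=\ES_K$ for every symplectic embedding $i$ and every lattice $\Lambda$ that is stable under $K_p$ and under no larger parahoric subgroup.
\item If $K_p$ is a compact open subgroup containing a parahoric subgroup, then all pairs $(i,\Lambda)$ such that $K_p$ is the stabilizer of $\Lambda$ in $G(\Q_p)$ give the same model $\ES_K(i,\Lambda)$.
\end{enumerate}
\end{introth}

\begin{introth}\label{B}
Let $f:(G,X)\to(G',X')$ be a morphism of Shimura data with $f(K)\subseteq K'$, where $K_p$ and $K'_p$ are parahoric. Assume that both sides have canonical integral models, as is the case for data of abelian type. If $(G,X)$ satisfies \eqref{star}, then $f$ extends to a morphism $\ES_K\to\ES_{K'}$.
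\end{introth}

One would like to remove \eqref{star}. This is impossible, and neither of the two bounds can be improved for any prime.

\begin{introth}\label{C}
Let $p$ be any prime. Theorem \ref{A}(1) and Theorem \ref{B} fail for some Shimura curve of Hodge type with Iwahori level, with $(G',X')$ a Siegel datum and $K'_p$ hyperspecial. One can prescribe either
\begin{enumerate}
\item the field $E$, among all finite extensions of $\Q_p$ with $e\geq p-1$; or
\item the number $m$, among all integers with $2m\geq p-1$.
\end{enumerate}
\end{introth}

Thus \eqref{prob-1} and \eqref{prob-2} have positive answers for all data with a given local reflex field if and only if $e<p-1$. For $p$ odd, the examples with $e=p-1$ satisfy all the hypotheses on $G$ made in \cite{KP} and \cite{Zh}.

For an individual morphism we have the following result, which does not assume \eqref{star}. Let $G_1$ be the product of those $\Q_p$-simple factors of the simply connected cover of $G^{\mathrm{der}}_{\Q_p}$ on whose adjoint quotient the Hodge cocharacter $\mu$ is non-trivial. Let $\G_1$ be its parahoric group scheme corresponding to $\G$. The other notation is explained in \S\ref{coordinates} and \S\ref{setting-f}.

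\begin{introth}\label{D}
Let $f$ be as in Theorem \ref{B}, without condition \eqref{star}.
\begin{enumerate}
\item The morphism $f$ extends near $x\in\ES_K(\overline{\mathbb{F}}_p)$ if and only if the point $\lim f(g_y)o'$ of the Witt vector flag variety is the same for all lifts $y$ of $x$. Here $g_y$ compares the \'etale and the Breuil--Kisin--Fargues trivializations at $y$.
\item It extends everywhere if $G_1\to G'_{\Q_p}$ extends to a homomorphism $\G_1\to\G'$.
\end{enumerate}
\end{introth}

The criterion in (1) is exact, but we do not have a closed form for it in general. Theorem \ref{D} is proved in \S\ref{sec-crit}, and Theorems \ref{B}, \ref{A} and \ref{C} in \S\ref{sec-group}, \S\ref{sec-indep} and \S\ref{sec-curves} respectively.

Several ideas come from earlier work. Lemma \ref{rigid} and Proposition \ref{criterion} adapt the proofs of uniqueness and functoriality in \cite[\S\S4.2--4.3]{PR1}. Direct sums of embeddings are used as in \cite{Zh}. The bound $e<p-1$ is familiar from Raynaud's theorem \cite{Ra} and from the purity theorems of Vasiu and Zink \cite{VZ}, though we use neither. The counterexamples live on Mumford's curves \cite{Mu}, and their mechanism is that of the Raynaud--Ogus--Gabber example \cite{dJO}.

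\section{Integral models of Shimura varieties}

\subsection{}\label{notation} Put $k=\overline{\mathbb{F}}_p$, $\Zb=W(k)$ and $\Qb=\Zb[1/p]$, with Frobenius $\sigma$. Let $C$ be a completed algebraic closure of $\Qb$ containing $E$, let $\breve E=E\Qb$, and let $\Ainf=W(O_{C^\flat})$. We extend scalars to $O_{\breve E}$, or to a finite extension of it, without changing notation.

We use the following facts from \cite{BT}. A homomorphism of reductive groups extends to given parahoric models if and only if it respects their $\Zb$-points. A parahoric group scheme is determined by its $\Z_p$-points. In a simply connected group over $\Qb$, the parahoric subgroups are the stabilizers of facets, and they are exactly the bounded subgroups that contain an Iwahori subgroup.

Let $\HH$ be a parahoric model of a reductive group $H$ over $\Q_p$. We write $L^+\HH$ for the group scheme $R\mapsto\HH(W(R))$ on perfect $\Fp$-algebras. The Witt vector flag variety $\Gr_\HH$ has a base point $o$, and it is an increasing union of perfections of projective $\Fp$-schemes \cite{BS}. Hence every $z\in\Gr_\HH(C^\flat)$ extends to $O_{C^\flat}$. We denote its reduction by $\lim z\in\Gr_\HH(k)$.

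\subsection{}\label{coordinates} We follow \cite{SW} and \cite{PR1} for shtukas. An $\HH$-shtuka is an $\HH$-torsor $\EP$ on $\Y_{[0,\infty)}$ with a Frobenius structure, where $0$ stands for the locus $p=0$. Our shtukas have one leg, bounded by a minuscule conjugacy class $\mu$. In characteristic zero, a shtuka is equivalent to an $\HH(\Z_p)$-torsor $\mathbb{P}$ together with a Hodge--Tate period map \cite[Proposition 2.5.3]{PR1}. The sections of $\mathbb{P}$ are the Frobenius-invariant sections of $\EP$ near $p=0$. The restriction of $\EP$ to $\Y_{(0,\infty)}$ depends only on the induced $H(\Q_p)$-torsor and the period map, functorially in $H$.

A \emph{framing} by $b\in H(\Qb)$ is a trivialization $\iota$ of $\EP$ over $\Y_{[s,\infty)}$, for $s\gg0$, in which the Frobenius is $b\sigma$. Let $\mathcal{M}_b$ be the integral local Shimura variety, which classifies framed shtukas, and let $M_b$ be its generic fiber.

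Let $y\in M_b(C)$. The framing extends $\EP_y$ to $\Y_{[0,\infty]}$. This extension comes from a unique torsor over $\Ainf$, by the theorems of Kedlaya \cite[Theorem 14.2.1]{SW} and Ansch\"utz \cite{An}. That torsor has a section $\epsilon$. Write $\epsilon=\iota c$ near $\infty$, and let $\gamma\in H(\Qb)$ be the value of $c$ at $\infty$. The \emph{specialization} of $y$ is
\[\spe(y)=\gamma o\in\Gr_\HH(k).\]
Given a section $\eta$ of $\mathbb{P}_y$, write $\eta=\epsilon g$ near $p=0$. Completing along $p=0$, we view $g$ as an element of $\HH(W(C^\flat))=L^+\HH(C^\flat)$. If $\Phi$ is the Frobenius in the trivialization $\epsilon$, then
\begin{equation}\label{lang}
g=\Phi\,\sigma(g).
\end{equation}
We call $(\gamma,g)$ \emph{coordinates} of $(y,\eta)$. Replacing $\epsilon$ by $\epsilon h$, with $h\in\HH(\Ainf)$, replaces them by $(\gamma h_0,h^{-1}g)$, where $h_0\in\HH(\Zb)$ is the reduction of $h$. If $\spe(y)=o$, we can therefore arrange that $\gamma=1$.

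The point $o$ belongs to $\mathcal{M}_b$ exactly when $b\in\HH(\Zb)\Adm(\mu^{-1})\HH(\Zb)$, where $\Adm$ denotes the admissible set. In that case, let $M_b^0$ be the generic fiber of the completion of $\mathcal{M}_b$ at $o$.

\begin{theorem}\label{local-facts}
The following hold.
\begin{enumerate}
\item {\rm(\cite[\S\S23--24]{SW})} $M_b$ is a rigid space, \'etale over the flag variety of $\mu$.
\item {\rm(\cite{Gl}, \cite[\S3.3]{PR1})} Specialization is a continuous map $|M_b|\to|\Gr_{\HH,k}|$. A morphism to $M_b$ factors through $M^0_b$ if and only if all its points specialize to $o$.
\item {\rm(\cite[Proposition 5.3.1]{PR2})} Let $H\to H'$ induce an isomorphism of adjoint groups and carry $(b,\mu)$ to $(b',\mu')$. Let $\HH$ and $\HH'$ belong to the same facet. Then $M_b^0\to M_{b'}^0$ is an isomorphism over the completed maximal unramified extension of the reflex field of $\mu$.
\end{enumerate}
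\end{theorem}

If $\mu$ is central, its flag variety is a point. By (1), a morphism from a connected rigid space to $M_b$ then takes only finitely many values on $C$-points.

\subsection{}\label{tubes} Let $\ET$ be a normal, flat, separated $O_E$-scheme of finite type, and let $x\in\ET(k)$. We write $R_x$ for the complete local ring of $\ET_{O_{\breve E}}$ at $x$, and $\tube{x}$ for the rigid generic fiber of $\mathrm{Spf}\,R_x$. By \cite[Theorem 7.4.1]{dJ}, $R_x$ is the ring of power-bounded functions on $\tube{x}$. In particular $\tube{x}$ is connected.

\subsection{}\label{axioms} Let $(G,X)$ be a Shimura datum and let $K_p=\G(\Z_p)$ be parahoric. Let $G^c$ be the cuspidal quotient of $G$. It is a quotient by a central torus, it is functorial in $(G,X)$, and it equals $G$ in the Hodge type case; see \cite{IKY,DY}. Put $H=G^c_{\Q_p}$, and let $\HH$ be its parahoric model corresponding to $\G$. The tower $\Sh_{K^p}\to\Sh_K$ induces an $\HH(\Z_p)$-torsor $\mathbb{P}$, and hence an $\HH$-shtuka $\EP$ on $\Sh_K$.

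A system $(\ES_{K_pK^p})_{K^p}$ of normal flat models, separated and of finite type, is \emph{canonical} if it has the following properties (\cite[Conjecture 4.2.2]{PR1}, \cite[Definition 4.3]{DY}).
\begin{enumerate}
\item[(a)] The transition maps are finite \'etale. For every discrete valuation ring $R$ of mixed characteristic over $O_E$, each $R[1/p]$-point of $\varprojlim_{K^p}\Sh_{K_pK^p}$ extends to an $R$-point of $\varprojlim_{K^p}\ES_{K_pK^p}$.
\item[(b)] The shtuka $\EP$ extends to $\ES_K$.
\item[(c)] Let $x\in\ES_K(k)$, and let $b_x$ be the Frobenius of $\EP_x$ in some trivialization. Then the completion of $\ES_K$ at $x$ is isomorphic to that of $\mathcal{M}_{b_x}$ at $o$, compatibly with the shtukas.
\end{enumerate}
By (c), the shtuka $\EP$ has a framing over $\tube{x}$ that identifies $\tube{x}$ with $M^0_{b_x}$.

Canonical models exist for all data of abelian type \cite[Theorem D]{MW}. For a Siegel datum at hyperspecial level they are the usual moduli schemes. For a datum of Hodge type, there is a pair $(i,\Lambda)$ with $\Lambda$ self-dual such that the stabilizer of $\Lambda\otimes\Zb$ in $G(\Qb)$ is the stabilizer of a point of the extended building, with parahoric subgroup $\G(\Zb)$. One then has $\ES_K=\ES_K(i,\Lambda)$ \cite{PR1,DHKZ}. We call such a pair \emph{good}.

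Objects attached to a second datum $(G',X')$ carry a prime.

\section{A criterion for extending morphisms}\label{sec-crit}

\begin{lemma}\label{rigid}
Let $Z$ be a connected rigid space over a finite extension of $\Qb$.
\begin{enumerate}
\item Let $D$ be an isocrystal over $k$, and let $\mathcal{E}(D)$ be the associated bundle on the Fargues--Fontaine curve. Then every section of $\mathcal{E}(D)$ over $Z^\diamondsuit$ comes from $D^{\varphi=1}$.
\item Two framings of an $\HH$-shtuka over $Z$ differ by an element of $H(\Qb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $D$ is simple. If its slope is zero, a section is a continuous map $|Z|\to\Q_p$, so it is constant. Suppose that the slope is not zero. The value of a section at a classical point is a Galois-invariant element of $(D\otimes B_{\mathrm{cris}})^{\varphi=1}$. It therefore lies in $D^{\varphi=1}=0$. The Banach--Colmez space of $\mathcal{E}(D)$ is separated \cite[Proposition II.2.16]{FS}, so the section vanishes on a closed subspace. This subspace contains all classical points, hence is all of $Z^\diamondsuit$.

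For (2), choose a faithful representation of $H$. Apply (1) to the isocrystal of homomorphisms between the two isocrystals given by the framings.
\end{proof}

\subsection{}\label{setting-T} Let $\ET$ be as in \S\ref{tubes}, let $\ES_{K'}$ be a canonical model, and let $u:\ET_E\to\Sh_{K'}$ be a morphism. We assume the following.
\begin{enumerate}
\item[(P)] If $R$ is a strictly henselian discrete valuation ring of mixed characteristic over $O_E$ and $t\in\ET(R)$, then $u(t_{R[1/p]})$ lifts to $\varprojlim_{K'^p}\Sh_{K'_pK'^p}$.
\end{enumerate}
Let $\Gamma$ be the normalization of the closure of the graph of $u$ in $\ET\times\ES_{K'}$. By (P) and \S\ref{axioms}(a), the map $\Gamma\to\ET$ satisfies the valuative criterion for discrete valuation rings whose generic point lies in the dense open subscheme $\Gamma_E$. Hence $\Gamma\to\ET$ is proper.

\begin{proposition}\label{criterion}
Let $x\in\ET(k)$. Suppose that $u^*\EP'$ has a framing over $\tube{x}$, and let $\phi:\tube{x}\to M_{b'}$ be the resulting morphism. The following are equivalent.
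\begin{enumerate}
\item The morphism $u$ extends to a morphism from a neighborhood of $x$ to $\ES_{K'}$.
\item The map $\spe\circ\phi$ is constant on $\tube{x}(C)$.
\item The map $\spe\circ\phi$ takes finitely many values on $\tube{x}(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{rigid}, a change of framing translates $\spe\circ\phi$ by an element of $H'(\Qb)$. So (2) and (3) do not depend on the framing. If (1) holds, then $u$ maps $\tube{x}$ into a tube $\tube{x'}$. For the framing pulled back from $\tube{x'}$, the map $\spe\circ\phi$ is constant. Thus (1) implies (2), and clearly (2) implies (3).

Assume (3). The values form a finite set of closed points. The preimage of its complement is open in $\tube{x}$ and has no classical point, so it is empty. As $\tube{x}$ is connected, $\spe\circ\phi$ is constant on the whole topological space of $\tube{x}$.

Choose $z\in\Gamma(k)$ above $x$, with image $x'\in\ES_{K'}(k)$. The tube $\tube{z}$ is connected and maps to both $\tube{x}$ and $\tube{x'}$. By Lemma \ref{rigid} we can change the framing on $\tube{x}$ by a constant, so that on $\tube{z}$ it is the one pulled back from $\tube{x'}$. The constant value of $\spe\circ\phi$ is then $o'$. Hence $\phi$ factors through $M^0_{b_{x'}}=\tube{x'}$, and on $\tube{z}$ it is the natural map.

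This morphism of diamonds is a morphism of normal rigid spaces \cite[Proposition 10.2.3]{SW}. Taking power-bounded functions, we find that $R_{x'}\to R_z$ factors through $R_x\to R_z$. Therefore $\mathfrak{m}_{x'}R_z\subseteq\mathfrak{m}_xR_z$. Since $\Gamma$ is finite over $\ET\times\ES_{K'}$, the ideal $\mathfrak{m}_xR_z+\mathfrak{m}_{x'}R_z$ is $\mathfrak{m}_z$-primary. So $z$ is isolated in its fiber over $\ET$. The map $\Gamma\to\ET$ is proper and birational, and $\ET$ is normal. By Zariski's main theorem it is an isomorphism near $x$, which gives (1).
\end{proof}

\subsection{}\label{setting-f} Let $f:(G,X)\to(G',X')$ be a morphism of Shimura data with $f(K)\subseteq K'$. We assume that the levels at $p$ are parahoric and that canonical models exist. We also write $f$ for the induced map $H\to H'$. It need not extend to a map $\HH\to\HH'$.

The $H'(\Q_p)$-torsors on $\Sh_K$ induced by $\mathbb{P}$ and by $f^*\mathbb{P}'$ are the same, and so are their period maps. Hence $f^*\EP'$ agrees with the push-out of $\EP$ over $\Y_{(0,\infty)}$. In particular a framing of $\EP$ induces a framing of $f^*\EP'$.

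For $y\in\Sh_K(C)$, we always take a section $\eta$ of $\mathbb{P}_y$ that comes from a lift of $y$ to $\Sh_{K^p}$. Then $f(\eta)$ is a section of $\mathbb{P}'_{f(y)}$.

\begin{lemma}\label{formula}
Let $y\in\Sh_K(C)$. Give $\EP_y$ a framing, and let $(\gamma,g)$ be coordinates of $(y,\eta)$. Then the specialization of $\EP'_{f(y)}$, with the induced framing, is $f(\gamma)\cdot\lim f(g)o'$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the section that defines $(\gamma,g)$. Let $\epsilon'$ define coordinates $(\gamma',g')$ of $(f(y),f(\eta))$. The framings are compatible, so $\epsilon'=f(\epsilon)a$ for a section $a$ of $H'$ over $\Y_{(0,\infty]}$.

Near $p=0$ we have $f(\epsilon)f(g)=f(\eta)=\epsilon'g'$, that is, $a=f(g)g'^{-1}$. Thus $a$ is meromorphic along $p=0$. The ring of functions on $\Y_{[0,\infty]}$ is $\Ainf$, so $a\in H'(\Ainf[1/p])$.

Now $ao'$ is an $O_{C^\flat}$-point of $\Gr_{\HH'}$ whose generic point is $f(g)o'$. Its special point is $a_0o'$, where $a_0\in H'(\Qb)$ is the value of $a$ at $\infty$. Hence $a_0o'=\lim f(g)o'$. The lemma follows because $\gamma'=f(\gamma)a_0$.
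\end{proof}

For $x\in\ES_K(k)$ and $y\in\tube{x}(C)=M^0_{b_x}(C)$, choose coordinates of the form $(1,g_y)$ and put
\[\lambda(y)=\lim f(g_y)o'\in\Gr_{\HH'}(k).\]
By the lemma, this point does not depend on the choices.

\begin{theorem}\label{exact}
The morphism $f$ extends to a neighborhood of $x$ if and only if $\lambda$ is constant on $\tube{x}(C)$. This is the case as soon as $\lambda$ takes finitely many values there.
\end{theorem}

\begin{proof}
The transition maps of $(\ES_K)$ are finite \'etale, so (P) holds for $\ET=\ES_K$ and $u=f$. Now combine Proposition \ref{criterion} with Lemma \ref{formula}.
\end{proof}

\begin{theorem}\label{G1}
If $\G_1(\Zb)$ maps into $\G'(\Zb)$, then $f$ extends to $\ES_K\to\ES_{K'}$.
\end{theorem}

\begin{proof}
Fix $x\in\ES_K(k)$. We show that $\lambda$ takes finitely many values.

\textbf{Step 1: lifting.} Choose a central extension $\tilde H\to H$ by an induced torus, such that $\tilde H^{\mathrm{der}}$ is simply connected. Lift $\mu$ to $\tilde\mu$. The map $\tilde\HH(\Zb)\to\HH(\Zb)$ on corresponding parahoric subgroups is surjective, and the admissible sets are in bijection. So $b_x$ lifts to an element $\tilde b\in\tilde\HH(\Zb)\Adm(\tilde\mu^{-1})\tilde\HH(\Zb)$. By Theorem \ref{local-facts}(3), we have $\tube{x}=M^0_{\tilde b}$ after a finite extension of scalars.

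For $y\in\tube{x}(C)$, choose coordinates $(1,\tilde g_y)$ of the corresponding $\tilde\HH$-shtuka, for an arbitrary section of its $\tilde\HH(\Z_p)$-torsor. We can then take $g_y=\tilde g_y\kappa_y$ with $\kappa_y\in\HH(\Z_p)$.

Let $Y\subseteq\Gr_{\HH'}$ be the closure of the orbit $L^+\tilde\HH\cdot o'$. It is the perfection of a projective $\Fp$-scheme, so $Y(\Fp)$ is finite. We have $\kappa_yo'\in Y(\Fp)$.

\textbf{Step 2: dividing by $G_1$.} Put $\bar H=\tilde H/G_1$, with corresponding parahoric model $\bar\HH$. The map $\tilde\HH(\Zb)\to\bar\HH(\Zb)$ is surjective. Indeed, it is surjective on root subgroups, and it is surjective on the parahoric subgroups of maximal tori because the kernel of the map of tori is a torus \cite[Lemma 2.5.20]{KaP}. Hence $L^+\tilde\HH\to L^+\bar\HH$ is faithfully flat.

Its kernel is perfect, hence reduced. As $G_1$ is simply connected, the kernel has the same geometric points as $L^+\G_1$. By hypothesis it fixes $o'$. Being normal, it acts trivially on $Y$. So the action on $Y$ factors through $L^+\bar\HH$. Writing $\bar g_y$ for the image of $\tilde g_y$, we get
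\[\lambda(y)=\lim\,\bar g_y(\kappa_yo').\]

\textbf{Step 3: finiteness.} The image of $\tilde\mu$ in $\bar H$ is central. The space $M^0_{\tilde b}$ has finitely many connected components. By the remark after Theorem \ref{local-facts}, the points $y$ give rise to only finitely many framed $\bar\HH$-shtukas.

Suppose that $y$ and $y_0$ give the same one. Then $\bar g_y=h\,\bar g_{y_0}\bar\kappa$, where $\bar\kappa\in\bar\HH(\Z_p)$ and where $h\in L^+\bar\HH(O_{C^\flat})$ reduces to $1$. The element $h$ does not affect limits, and $\bar\kappa$ preserves $Y(\Fp)$. Therefore $\lambda(y)$ lies in the finite set $\{\lim\bar g_{y_0}z: z\in Y(\Fp)\}$.
\end{proof}

Theorems \ref{exact} and \ref{G1} together prove Theorem \ref{D}.

\section{Compatibility with arbitrary morphisms}\label{sec-group}

\subsection{} Let $f$ be as in \S\ref{setting-f}, and assume \eqref{star}. We will verify the hypothesis of Theorem \ref{G1}. We may assume that $G_1\neq1$, which forces $p$ to be odd. Let $P\subseteq G_1(\Qb)$ be the preimage of $\G'(\Zb)$. This subgroup is $\sigma$-stable and contains $\G_1(\Z_p)$.

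Choose a $\sigma$-stable alcove in the building over $\Qb$ whose closure contains the facet of $\G$. Choose a maximal $\Qb$-split torus $S$ of $G$, defined over $\Q_p$, whose apartment contains this alcove \cite[\S5.1]{BT}. Its centralizer $T$ is a maximal torus, contained in a Borel subgroup defined over $\Qb$. Let $S_1\subseteq T_1$ be the corresponding tori of $G_1$, and let $\mathcal{I}$ be the Iwahori model of $G_1$ attached to the alcove. For a torus $A$, we write $A^0$ for the parahoric subgroup of $A(\Qb)$.

We call $\nu\in X_*(S)$ \emph{small} if all its weights on $\mathfrak{g}'=\mathrm{Lie}\,G'$ have absolute value less than $p-1$.

\begin{lemma}\label{small}
The $\Q$-span of the small cocharacters contains the image of $X_*(S_1)$.
\end{lemma}

\begin{proof}
The span is stable under $\sigma$ and under the relative Weyl group over $\Qb$. If it contains a vector with non-zero projection to a $\Qb$-simple factor, then it contains all the coroots of that factor. So it suffices to find, for each $\Q_p$-simple factor of $G_1$, a small cocharacter with non-zero projection to it.

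For $\tau\in\mathrm{Gal}(\overline{\Q}/\Q)$, let $\mu_\tau\in X_*(T)$ be the dominant representative of the conjugacy class $\tau(\mu)$. Since $f$ is a morphism of Shimura data, $\mu_\tau$ and its Weyl conjugates act on $\mathfrak{g}'$ with weights in $\{-1,0,1\}$.

Suppose that $e<p-1$. The orbit of $\mu_1$ under the inertia group at $p$ consists of $e$ dominant cocharacters. Their sum $\nu$ is fixed by inertia, so it lies in $X_*(S)$. Its weights are bounded by $e$. By dominance, its projection to every $\Q_p$-simple factor of $G_1$ is non-zero.

Suppose that $2m<p-1$. Consider a $\Q$-simple factor of $G^\ad$. Index its geometric simple factors by $1,\dots,n$, and let $J$ be the set of the $r$ indices at which $\mu$ is non-trivial. Let $\theta_j$ be the highest root of the $j$-th factor, and put $\nu=\sum_{j=1}^n\theta_j^\vee$. This cocharacter is fixed by inertia, and it has non-zero projection to each of the $n$ factors. For $j\in\tau J$ we have $\langle\theta_j,\mu_\tau\rangle=1$. Hence
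\[\sum_{j\in\tau J}\theta_j^\vee=\mu_\tau-\Big(\prod_{j\in\tau J}s_{\theta_j}\Big)\mu_\tau,\]
and this cocharacter has weights in $[-2,2]$. The Galois group permutes the $n$ factors transitively. So the average of the left-hand side over $\tau$ is $\frac rn\nu$. The weights of $\nu$ are therefore bounded by $2n/r<p-1$.
\end{proof}

\begin{lemma}\label{torus}
We have $S_1^0\subseteq P$.
\end{lemma}

\begin{proof}
Choose a finite $\sigma$-stable set $\Sigma$ of small cocharacters whose span contains the image of $X_*(S_1)$. It generates a subtorus $A\subseteq S$ defined over $\Q_p$, and $S_1^0$ maps into $A^0$. The torus $A$ extends to a torus $\mathcal{A}$ over $\Z_p$. Let $\Delta\subseteq\mathcal{A}(\Z_p)\subseteq K_p$ be the Teichm\"uller lift of $\mathcal{A}(\Fp)$. Its order is prime to $p$.

For $\chi\in X^*(A)$, put $\|\chi\|=\max_{\nu\in\Sigma}|\langle\chi,\nu\rangle|$. This is a $\sigma$-invariant norm with integer values. The group $\mathcal{A}(\Fp)$ is the kernel of the Lang isogeny. So a non-zero character $\chi$ that is trivial on $\Delta$ has the form $p\,\sigma^{\pm1}(\chi')-\chi'$ with $\chi'\neq0$. Then $\|\chi\|\geq(p-1)\|\chi'\|\geq p-1$, so $\chi$ is not a weight of $\mathfrak{g}'$.

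It follows that $\Delta$ and $A$ have the same invariants in $\mathfrak{g}'$. Hence the connected centralizer of $\Delta$ in $G'^{\ad}_{\Qb}$ is the centralizer $M$ of $A$.

By the theorem of Prasad and Yu \cite[Theorem 1.9]{PY}, the fixed set of $\Delta$ in the building of $G'^{\ad}_{\Qb}$ is, $M(\Qb)$-equivariantly, the extended building of $M$. The group $A^0$ maps to a bounded central subgroup of $M(\Qb)$, so it acts trivially on this set. As $f(\Delta)\subseteq K'_p$, the set contains a point that defines $\G'$. Finally, the Kottwitz homomorphism is trivial on $f(A^0)$. Hence $f(A^0)\subseteq\G'(\Zb)$, by the description of parahoric subgroups in \cite[Proposition 3]{HR}.
\end{proof}

\begin{proposition}\label{group}
We have $\G_1(\Zb)\subseteq P$.
\end{proposition}

\begin{proof}
Put $I=\mathcal{I}(\Zb)$.

\textbf{Claim 1:} $P$ contains $usu^{-1}$ for all $u\in I$ and all Teichm\"uller elements $s\in S_1^0$.

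For $N\gg0$, the group $P$ contains the kernel of $I\to\mathcal{I}(\Zb/p^N)$. The target is the group of $k$-points of a connected solvable $\Fp$-group $B$, the Greenberg transform of $\mathcal{I}$. The Teichm\"uller elements of $S_1^0$ form a maximal torus $B_0$ of $B$. The image of $P\cap I$ is the stabilizer of the base point of $\Gr_{\G'}$, so it is a closed $\Fp$-subgroup of $B$. It contains $B(\Fp)$, and it contains $B_0$ by Lemma \ref{torus}. Let $B'$ be its reduced identity component.

Let $Z$ and $Z'$ be the centralizers of $B_0$ in $B$ and in $B'$. They are connected, and they are also the normalizers of $B_0$. By Lang's theorem, $B(\Fp)$ acts transitively on the maximal tori of $B$ defined over $\Fp$. The number of these tori is $|B(\Fp)/Z(\Fp)|=p^{\dim B/Z}$. All of them lie in $B'$, and the same count applies to $B'$. Hence $\dim B'/Z'=\dim B/Z$. So $B'/Z'$ is dense in $B/Z$, and every conjugate of $B_0$ lies in $B'$. This proves the claim.

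\textbf{Claim 2:} $P$ contains $U_a(\Qb)\cap I$ for every root subgroup $U_a$ relative to $S_1$.

Choose a Teichm\"uller element $s$ with $a(s)^2\neq1$. The group $U_a(\Qb)\cap I$ is an extension of two $\Zb$-lattices, one of which may be zero, on which $s$ acts by $a(s)$ and $a(s)^2$. Both $1-a(s)$ and $1-a(s)^2$ are units. So the group is generated by the commutators $usu^{-1}s^{-1}$ with $u$ in it. These lie in $P$ by Claim 1.

\textbf{Claim 3:} $P$ contains $T_1^0$.

Over $\Qb$ the group $G_1$ is simply connected and quasi-split. So $T_1$ is the product, over the simple relative roots $a$, of the diagonal tori $T_a$ of the subgroups $G_a$ generated by $U_{\pm a}$. Each $G_a$ is a Weil restriction of $\mathrm{SL}_2$ or of a ramified $\mathrm{SU}_3$. The first diagonal entry identifies $T_a^0$ with $O_F^\times=k^\times\times(1+\mathfrak{p}_F)$ for a finite extension $F/\Qb$. The factor $k^\times$ lies in $S_1^0$.

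We may take $G_a(\Qb)\cap I$ to be the group of integral matrices that are upper triangular modulo $\mathfrak{p}_F$. Take an upper and a lower unipotent element of this group, and write their product as $u^-tu^+$, with $t$ diagonal and $u^\pm$ unipotent. By Claim 2 we have $t\in P$. The first entry of $t$ is the upper left entry of the product. For $\mathrm{SL}_2$ we obtain in this way $1+c$, for any $c\in\mathfrak{p}_F$. For $\mathrm{SU}_3$, with the antidiagonal hermitian form, we use
\[\begin{pmatrix}1&1&-1/2\\0&1&-1\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\c&1&0\\-c\bar c/2&-\bar c&1\end{pmatrix},\qquad c\in\mathfrak{p}_F,\]
and obtain $1+c+c\bar c/4$. In both cases these entries exhaust $1+\mathfrak{p}_F$. This proves the claim.

By Claims 2 and 3 we have $I\subseteq P$. Hence $P\cap\G_1(\Zb)$ is a $\sigma$-stable parahoric subgroup. Its group of rational points is $\G_1(\Z_p)$, so it equals $\G_1(\Zb)$.
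\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine Proposition \ref{group} with Theorem \ref{G1}.
\end{proof}

\begin{remark}
Even under \eqref{star}, the homomorphism $f$ need not extend to $\G\to\G'$, so Theorem \ref{G1} cannot be replaced here by the known functoriality. Let $F$ be an imaginary quadratic field split at $p$, with norm one torus $U$. Let $G=\mathrm{GL}_2\times U$, with $X$ trivial on $U$. Let $(g,z)$ act on $V=\Q^2\otimes(F\oplus F)$ by $g\otimes(z,z^p)$. Then $V_{\Q_p}$ is the sum of two Lagrangian subrepresentations. In one of them take the lattice $\Z_p^2\otimes\{(a,b)\in\Z_p^2:a\equiv b\bmod p\}$, and in the other take its dual. Their sum is self-dual. It is stable under $\mathrm{GL}_2(\Z_p)\times\Z_p^\times$, but not under $\Zb^\times$.
\end{remark}

\section{Independence of symplectic embeddings}\label{sec-indep}

\subsection{}\label{zarhin} Let $(G,X)$ be of Hodge type, and let $(i,\Lambda)$ be as in \eqref{intro-naive}. Zarhin's trick gives a self-dual lattice $\Lambda^Z\subseteq V_{\Q_p}^8$. It is the image of $(\Lambda^\vee)^4\oplus\Lambda^4$ under an automorphism that commutes with $G$. The lattices $\Lambda$ and $\Lambda^Z$ have the same stabilizer in $G(\Qb)$, and the corresponding map $\mathscr{A}_\Lambda\to\mathscr{A}_{\Lambda^Z}$ is finite. So they define the same model of $\Sh_K$.

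We may therefore assume that $\Lambda$ is self-dual. We put $G'=\mathrm{GSp}(V)$ and $\G'=\mathrm{GSp}(\Lambda)$, so that $\mathscr{A}_\Lambda=\ES_{K'}$. The next theorem holds for every $p$ and does not assume \eqref{star}.

\begin{theorem}\label{indep}
Let $K_p$ be parahoric and stabilize $\Lambda$. If the stabilizer of $\Lambda\otimes\Zb$ in $G_1(\Qb)$ is $\G_1(\Zb)$, then $\ES_K(i,\Lambda)=\ES_K$.
\end{theorem}

\begin{proof}
Put $\EN=\ES_K(i,\Lambda)$. By Theorem \ref{G1} we have a morphism $\ES_K\to\ES_{K'}$. It factors through $\EN$ because $\ES_K$ is normal. It remains to extend the identity of $\Sh_K$ to a morphism $\EN\to\ES_K$.

We apply Proposition \ref{criterion} to $\ET=\EN$ and $u=\mathrm{id}$. Condition (P) holds, because an abelian scheme over a strictly henselian base has constant Tate modules away from $p$. In particular $\ES_K\to\EN$ is proper, hence surjective. Fix $w\in\EN(k)$, and a point $x\in\ES_K(k)$ above it.

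\textbf{Claim 1:} $\EP$ has a framing over $\tube{w}$.

The tube $\tube{w}$ maps into a single tube of $\ES_{K'}$. This gives a framing $\iota'$ of $i^*\EP'$ over $\tube{w}$ with constant specialization. By Lemma \ref{rigid}(2) we can change $\iota'$ by a constant, so that over $\tube{x}$ it is induced by the framing of $\EP$. The specialization is still constant, say equal to $z'$.

Let $G$ be the stabilizer in $\mathrm{GL}(V)$ of tensors $s_\alpha$. They define Frobenius-invariant tensors on the vector bundle attached to $\EP$ over $\Y_{(0,\infty)}$. By Lemma \ref{rigid}(1), these tensors are constant on $\tube{w}$ in the trivialization $\iota'$. They equal $s_\alpha$ on $\tube{x}$, hence everywhere. So $\iota'$ is induced by a framing of $\EP$, as claimed.

For $y\in\tube{w}(C)$, let $(\gamma_y,g_y)$ be coordinates for this framing. Let $Y$ be the closure of $L^+\G\cdot o'$ in $\Gr_{\G'}$. Lemma \ref{formula} gives
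\begin{equation}\label{constant}
\gamma_y\lambda_y=z',\qquad\text{where }\lambda_y=\lim g_yo'\in Y(k).
\end{equation}

\textbf{Claim 2:} every point $z\in Y(k)$ has stabilizer $\G_1(\Zb)$ in $G_1(\Qb)$.

The group $L^+\G_1$ fixes $o'$ and is normalized by $L^+\G$, so it acts trivially on $Y$. The stabilizer $Q$ of $z$ is bounded and contains $\G_1(\Zb)$, so it is parahoric. The quotient $\mathcal{F}=Q/\G_1(\Zb)$ is the perfection of a connected projective variety. The action gives a morphism $\mathcal{F}\times Y_k\to\Gr_{\G',k}$ that contracts $\mathcal{F}\times\{z\}$. Since $Y_k$ is connected, the rigidity lemma shows that it also contracts $\mathcal{F}\times\{o'\}$. So $Q$ fixes $o'$, and the hypothesis gives $Q=\G_1(\Zb)$.

\textbf{Claim 3:} the points $\gamma_yo$ are finite in number.

Let $\bar G$ be the quotient of $G_{\Q_p}$ by the image of $G_1$, with corresponding parahoric model $\bar\G$. The image of $\mu$ in $\bar G$ is central. So the images of the points $\gamma_yo$ in $\Gr_{\bar\G}$ are finite in number.

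Suppose that $y$ and $y_0$ have the same image, and put $\gamma=\gamma_{y_0}^{-1}\gamma_y$. Then $\gamma$ maps into $\bar\G(\Zb)$. By \eqref{constant} and Claim 2, it also normalizes $\G_1(\Zb)$. Hence $\gamma$ stabilizes the facet of $\G$ in the building of $G^\ad$, and it maps into the maximal bounded subgroup of $(G/G^{\mathrm{der}})(\Qb)$. The elements with these two properties form a group that contains $\G(\Zb)$ with finite index. This proves the claim.

By Claim 3 and Proposition \ref{criterion}, the identity extends near $w$. As $w$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) By Proposition \ref{group}, the stabilizer of $\Lambda\otimes\Zb$ in $G_1(\Qb)$ contains $\G_1(\Zb)$. It is bounded and $\sigma$-stable, so it equals $\G_1^+(\Zb)$ for a parahoric $\Z_p$-model $\G_1^+$.

Let $\G^+$ be the parahoric model of $G_{\Q_p}$ that corresponds to $\G^+_1$ on $G_1$ and to $\G$ on the other factors. Then $\G^+(\Zb)/\G(\Zb)=\G_1^+(\Zb)/\G_1(\Zb)$. By Lang's theorem, $\G^+(\Z_p)$ is generated by $K_p$ and the image of $\G_1^+(\Z_p)$. So it stabilizes $\Lambda$. The hypothesis forces $\G^+=\G$, and Theorem \ref{indep} applies.

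(2) Let $\EN_1$ and $\EN_2$ be the models given by two pairs. Choose $K_p^\circ$ maximal among the parahoric subgroups contained in $K_p$, and put $K^\circ=K_p^\circ K^p$. By (1), $\ES_{K^\circ}$ is finite and surjective over both $\EN_1$ and $\EN_2$. Its image in $\EN_1\times\EN_2$ is the closure of the diagonal of $\Sh_K$. This closure is finite and birational over each $\EN_t$. By normality it is isomorphic to both.
\end{proof}

\section{Optimality: Shimura curves}\label{sec-curves}

\subsection{}\label{mumford} Let $E_0/\Q_p$ be a finite extension, with uniformizer $\pi$, ramification index $e_0$ and residue degree $d$. Choose a totally real field $F$ with $F\otimes\Q_p=E_0$. Choose a quaternion algebra $D/F$ that is split at $p$ and at exactly one real place $\tau_0$.

Let $G_0$ be the quotient of $\Res_{F/\Q}D^\times$ by the kernel of the norm $\Res_{F/\Q}\mathbb{G}_m\to\mathbb{G}_m$. Let $X_0$ be the class of the homomorphism $h$ that is standard at $\tau_0$ and trivial at the other real places. A multiple of the tensor product of the standard representations of the geometric factors descends to a faithful rational representation $V$ of $G_0$. It has type $\{(-1,0),(0,-1)\}$ and is symplectic; see \cite{Mu} and \cite[2.3.2]{De}. So $(G_0,X_0)$ is of Hodge type. Its reflex field is $\tau_0(F)$, and $m=[F:\Q]$.

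We have $G^\ad_{0,\Q_p}=\Res_{E_0/\Q_p}\mathrm{PGL}_2$. We use the Iwahori models given by the matrices that are upper triangular modulo $\pi$. If $t_1,t_2$ denote the diagonal entries modulo $\pi$, then the norm of $t_1/t_2$ from the residue field of $E_0$ defines a character
\[\psi:\G^\ad_{0,\Fp}\longrightarrow\mathbb{G}_m.\]

\subsection{}\label{two-cases} We now define a datum $(G,X)$ of Hodge type, a morphism $(G,X)\to(G_0,X_0)$ that induces an isomorphism of adjoint groups, and an integer $j$ with $1\leq j\leq e_0$. They will have the property that $\psi^j$ is trivial on the Iwahori subgroup $K_p=\G(\Z_p)$. There are two cases.

\subsubsection{}\label{case-1} Suppose that $e_0\geq p-1$. Take $(G,X)=(G_0,X_0)$ and $j=p-1$. Here $E=E_0$.

\subsubsection{}\label{case-2} Suppose that $p$ is odd and that $E_0$ is totally ramified of degree at least $(p-1)/2$. Take $j=(p-1)/2$. Choose a CM extension $F'/F$ that is ramified at the prime above $p$, and a CM type of $F'$. The latter gives a homomorphism $h':\mathbb{C}^\times\to(F'\otimes\mathbb{R})^\times$. Consider the $\Q$-group
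\[U=\{(g,z)\in D^\times\times F'^\times:\mathrm{Nrd}(g)=z\bar z\}/F^\times.\]
For $h\in X_0$, let $h_U:\mathbb{C}^\times\to U(\mathbb{R})$ be $w\mapsto(h(w),w)$ at $\tau_0$ and trivial at the other places.

The group $G_0\times U\times\Res_{F'/\Q}\mathbb{G}_m$ acts faithfully on $V\oplus(D\otimes_FF')\oplus F'$. Here $(g,z)\in U$ and $t\in F'^\times$ act on the middle summand by $g\otimes z^{-1}t$, and $t$ acts on the last one by multiplication. The triples $(h,h_U,h')$, with $h$ in a connected component of $X_0$, define a family of polarizable Hodge structures of type $\{(-1,0),(0,-1)\}$. The middle summand is the usual one for unitary Shimura curves. Let $G$ be the generic Mumford--Tate group of this family, and let $(G,X)$ be the resulting datum of Hodge type. Its adjoint group is $G_0^\ad$.

By Hilbert's Theorem 90, the image in $U(\Q_p)$ of an element of $K_p$ is represented by a pair $(g,z)$ with $g$ in the Iwahori subgroup of $\mathrm{GL}_2(E_0)$. Then $\det g$ is a unit and a norm from a ramified quadratic extension. So $t_1t_2$ is a square in $\Fp^\times$, and so is $t_1/t_2$. Hence $\psi^j$ is trivial on $K_p$.

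\subsection{}\label{lattice} We construct a lattice in $V_{\Q_p}^2$. Let $S$ be the maximal $\Qb$-split subtorus of the diagonal torus of $G_{0,\Q_p}$, and let $\chi$ be the restriction to $S$ of the highest weight of $V$. We view $\psi$ as a character of $S$; it is the sum of the $d$ positive relative roots. Each of these roots is the restriction of $e_0$ absolute roots. Subtracting any set of distinct positive absolute roots from the highest weight gives a weight of $V$. As $j\leq e_0$, we see that $\chi-j\psi$ is a weight of $S$ on $V$. Both $\chi$ and $\chi-j\psi$ are fixed by $\sigma$.

The special fiber of $\G_0$ is an extension of the reduction of $S$ by a unipotent group. So both weights occur as one-dimensional composition factors in the reduction of any $\G_0$-stable lattice. We obtain $\G_0$-stable lattices $\Lambda_1'\subset\Lambda_1$ and $\Lambda_2'\subset\Lambda_2$ in $V_{\Q_p}$, whose quotients are the characters $\chi$ and $\chi-j\psi$.

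For $t\in\mathbb{P}^1$, let $\Lambda(t)$ be the preimage in $\Lambda_1\oplus\Lambda_2$ of the line $[t:1]$ in $\Lambda_1/\Lambda_1'\oplus\Lambda_2/\Lambda_2'$, after extension of scalars to Witt vectors. The $\Lambda(t)$ form a family of pairwise distinct lattices over the perfection of $\mathbb{P}^1$, and
\begin{equation}\label{orbit}
g\,\Lambda(1)=\Lambda(\psi(g)^j)\qquad\text{for }g\in L^+\G.
\end{equation}
In particular $\Lambda(1)$ is stable under $K_p$.

\begin{lemma}\label{signs}
There is a point $x\in\ES_K(k)$ such that the valuation of $\psi(g_y)\in C^\flat$ takes both positive and negative values as $y$ runs through $\tube{x}(C)$.
\end{lemma}

\begin{proof}
The group $G_{\Q_p}$ is quasi-split. By \cite[Theorem 1]{KMS} there is a point $x$ with $b_x$ basic. The valuation of $\psi(g_y)$ does not depend on the sections $\epsilon$ and $\eta$, and it can be computed from the adjoint shtuka. By Theorem \ref{local-facts}(3), we may thus replace $\tube{x}$ by the space $M_b^0$ for the adjoint group, where $b$ is the image of $b_x$. In this group $\mu$ is conjugate to $\mu^{-1}$.

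Write $G^\ad(\Qb)=\mathrm{PGL}_2(\breve E_0)^d$, with $\mu$ supported on the first factor. The admissible set consists of two translations and the element of length zero
\[\omega=\left(\begin{pmatrix}0&1\\ \pi&0\end{pmatrix},1,\dots,1\right).\]
The translations are $\sigma$-straight, so their Iwahori double cosets lie in a non-basic $\sigma$-conjugacy class. Hence $b$ lies in the double coset of $\omega$. By Lang's theorem we can change the trivialization so that $b=\omega$.

Let $\pi^\flat\in O_{C^\flat}$ be given by a system of $p$-power roots of $\pi$. Write $\pi^\flat=aa'$ with $a,a'$ in the maximal ideal. Over $\Ainf\otimes_{\Z_p}O_{E_0}$, which is a product of $d$ rings, consider
\[\Phi=\left(\begin{pmatrix}[a]&1\\ \pi&[a']\end{pmatrix},1,\dots,1\right).\]
The determinant $[\pi^\flat]-\pi$ of the first component generates the kernel of the map from the first ring to $O_C$. Away from its zero locus, $\Phi$ is a section of the Iwahori group scheme. So $\Phi$ is the Frobenius of a shtuka of type $\mu$ over $C$.

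We have $\Phi\equiv b$ modulo $[\varpi]$ for some pseudo-uniformizer $\varpi$ of $C^\flat$. Define $c_0=1$ and $c_{n+1}=b\,\sigma(c_n)\Phi^{-1}$. On $\Y_{[s,\infty]}$ with $s\gg0$, the difference $c_{n+1}-c_n$ is divisible by $[\varpi]^{p^n}$, up to a power of $p$ whose exponent grows linearly in $n$. So the $c_n$ converge to an element $c$ with $\Phi=c^{-1}b\sigma(c)$ and with value $1$ at $\infty$. This is a framing, and it defines a point $y\in M_b^0(C)$.

By \eqref{lang} we have $\psi(g_y)=\psi(\Phi)\psi(g_y)^p$. Since $\psi(\Phi)=a/a'$, this gives
\[\psi(g_y)^{p-1}=a'/a.\]
The valuation of $a'/a$ can have either sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For (1), and for (2) with $p=2$, use \eqref{case-1}. For (2) with $p$ odd, use \eqref{case-2}. In (2) we take $E_0$ of degree $m$.

Choose a good pair $(i_0,\Lambda_0)$ for $(G,X,\G)$, as in \S\ref{axioms}. The lattice $\Lambda_0$ is stable under $K_p$ and under no larger parahoric subgroup. After scaling, we may assume that the form is integral on $\Lambda(1)$. Let $i$ be the direct sum of $i_0$ and the representation $(V^2)^8$, and put $\Lambda=\Lambda_0\oplus\Lambda(1)^Z$. Then $i$ is a symplectic embedding. The lattice $\Lambda$ is self-dual, and it is stable under $K_p$ and under no larger parahoric subgroup. So $i$ induces a morphism $\Sh_K\to\Sh_{K'}$ to a Siegel variety of hyperspecial level.

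Let $x$ be as in Lemma \ref{signs}, and let $y\in\tube{x}(C)$. By \eqref{orbit} and \S\ref{zarhin}, the point $\lambda(y)$ determines the limit of $\Lambda(\psi(g_y)^j)$. This limit is $\Lambda(0)$ or $\Lambda(\infty)$, according as the valuation of $\psi(g_y)$ is positive or negative. Both cases occur, so $\lambda$ is not constant on $\tube{x}(C)$.

By Theorem \ref{exact}, the morphism $\Sh_K\to\Sh_{K'}$ does not extend to $\ES_K=\ES_K(i_0,\Lambda_0)$. By definition it does extend to $\ES_K(i,\Lambda)$. Hence these two models of $\Sh_K$ are different.
\end{proof}

\begin{remark}
The smallest example has $p=2$, $F=\Q$ and $D=M_2(\Q)$. It is the modular curve of level $\Gamma_0(2)$, which classifies elliptic curves $A$ with a subgroup $N$ of order $2$. In characteristic zero the groups $N$ and $A[2]/N$ are uniquely isomorphic. The quotient of $A\times A/N$ by the graph of this isomorphism does not extend over the supersingular points.
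\end{remark}

\end{document}
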